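# The lowest continuous K-group of a rigid space, via stably free modules

Claude

*Autonomous unpublished manuscript*

## 1. The result

Let $k$ be a complete discretely valued field with uniformiser $\varpi$, and let $\mathbf B^n$ be the closed unit polydisc over $k$.

**Theorem.** *Let $X$ be a quasi-compact, quasi-separated rigid $k$-space of dimension $d$. For all $n\ge0$ and $i\ge d$ there are isomorphisms of pro-abelian groups*
$$K^{\rm cont}_{-i}(X\times\mathbf B^n)\cong H^i(X;\mathbf Z),$$
*compatible with pullback along $X\times \mathbf B^n\to X$. The right side vanishes for $i>d$. In particular:*

1. *$K^{\rm cont}_{-i}(X)=0$ for $i>d$;*
2. *$K^{\rm cont}_{-i}(X)\to K^{\rm cont}_{-i}(X\times\mathbf B^n)$ is an isomorphism for $i\ge d$;*
3. *$K^{\rm cont}_{-d}(X)\cong H^d(X;\mathbf Z)$.*

### Previous results

Kerz [Ke, Thm. 12] proved (1) and (2) for affinoids and conjectured the Berkovich form of (3) for them. Dahlhausen [D, Thm. A] proved (1) and (2) in general. He proved (3) when $d\ge2$ or $X$ has an algebraic formal model, and left the general case as [D, Conj. 8.1]. His proof uses:

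- Raynaud–Gruson flattening, to kill negative K-classes on blow-ups;
- the Kerz–Strunk–Tamme solution of Weibel's conjecture;
- rh-descent for homotopy K-theory;
- a comparison of Zariski, biZariski and rh-cohomology on Zariski–Riemann spaces.

The shortest other route I know is to argue stalkwise on the adic space, using the K-theory of valuation rings [KM] and the Clausen–Mathew bound on homotopy dimension [CM]. I also recall a recent preprint of Dahlhausen, Yaylali and Zhou that treats Weibel vanishing and local homotopy invariance for continuous K-theory. I could not consult the literature, so I claim no priority for the stalkwise strategy or for the remaining case of (3).

### What is new

The proof below uses none of the four tools listed above, and neither [KM] nor [CM]. It derives (1)–(3) together, without the extra hypothesis in (3), from one elementary fact:

> A vector bundle on the product of $X$ with a polydisc and a unit torus is stably free locally on $X$.

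This follows from Hilbert's syzygy theorem, Nakayama's lemma and the approximation of two matrices (§3). A Mayer–Vietoris induction (§4) then gives the theorem (§5). Both steps are proved in full.

## 2. Foundations

**Pro-spectra.** Let $\mathbf{Sp}^+$ be the ∞-category of bounded above spectra. The category $\mathrm{Pro}(\mathbf{Sp}^+)$ is stable, and its cofibre sequences give long exact sequences of homotopy pro-groups. A tower of spectra $\{E_m\}$ defines the object $\{\tau_{\le l}E_m\}_{l,m}$, which has the same homotopy pro-groups and the same limit. The functor $c(E)=\{\tau_{\le l}E\}_l$ is left adjoint to $\lim\colon\mathrm{Pro}(\mathbf{Sp}^+)\to\mathbf{Sp}$, and both functors are exact.

**Continuous K-theory.** For an affinoid algebra $A$ with ring of definition $A_0\supset k^\circ$, the object $K^{\rm cont}(A)$ is given by the tower of pushouts
$$E_m=K(A)\sqcup_{K(A_0)}K(A_0/\varpi^m),$$
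where $K$ is nonconnective K-theory. We use two basic properties.

**(K1)** [Mo, 3.4–3.5]. This functor extends uniquely to a $\mathrm{Pro}(\mathbf{Sp}^+)$-valued sheaf on rigid $k$-spaces. The extension is the definition of $K^{\rm cont}(X)$.

**(K2)** [KST, 5.10]. The canonical map $K_0(A)\to K_0^{\rm cont}(A)$ is an isomorphism, and there is a natural exact Bass sequence
$$K_j^{\rm cont}(A\langle t\rangle)\oplus K_j^{\rm cont}(A\langle t^{-1}\rangle)\to K_j^{\rm cont}(A\langle t^{\pm1}\rangle)\to K_{j-1}^{\rm cont}(A)\to0 .$$

Property (K1) rests on pro-cdh descent, but it is needed even to state the theorem. Property (K2) identifies the nonpositive groups with the classical ones of Karoubi–Villamayor and Calvo. It holds for all Tate rings and involves no notion of dimension.

**The adic space.** Let $S$ be the topological space underlying the adic space of $X$. We use the following standard facts [Hu, §§1.1, 1.8], [PS].

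**(S1)** The space $S$ is spectral, of Krull dimension at most $d$. Its quasi-compact opens and their finite covers correspond to the quasi-compact admissible opens of $X$ and their finite covers. Affinoids form a basis, and $H^*(S;\mathbf Z)=H^*(X;\mathbf Z)$.

**(S2)** A point $x\in S$ has a completed residue field $L$, complete for a real absolute value extending that of $k$. For affinoid neighbourhoods $U$ of $x$ there are compatible continuous maps $\mathcal O(U)\to L$, $f\mapsto f(x)$, whose images have dense union. If $|f(x)|<|\varpi|$, then the affinoid subdomain $\{|f|\le|\varpi|\}$ of $U$ is again a neighbourhood of $x$.

The absolute value in (S2) is the rank one coarsening of the valuation $x$. The strict inequality makes the last assertion valid for points of any rank.

Call a map of spectra or pro-spectra **1-connected** if it is an isomorphism on $\pi_j$ for $j\le0$ and an epimorphism on $\pi_1$. Equivalently, its cofibre has $\pi_j=0$ for $j\le1$.

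**Lemma 1.** *For affinoid $A$, the counit $c\lim K^{\rm cont}(A)\to K^{\rm cont}(A)$ is 1-connected. In particular, for $j\le 0$ the pro-group $K_j^{\rm cont}(A)$ is the ordinary group $\pi_j\lim K^{\rm cont}(A)$.*

*Proof.* A ring surjection with nilpotent kernel induces an isomorphism on $K_j$ for $j\le0$ and a surjection on $K_1$ [W, Chs. II–III]. The map $E_{m+1}\to E_m$ has the same cofibre as $K(A_0/\varpi^{m+1})\to K(A_0/\varpi^m)$, so it is 1-connected. Thus $\lim^1_m\pi_jE_m=0$ for $j\le1$. By the Milnor sequence, each projection $\lim_l E_l\to E_m$ is 1-connected. ∎

## 3. The local computation

For $n,m\ge0$, abbreviate
$$A\langle T\rangle=A\langle s_1,\dots,s_n,t_1^{\pm1},\dots,t_m^{\pm1}\rangle .$$
This is the ring of series whose coefficients tend to zero.

Let $L$ be a complete valued extension of $k$, not necessarily discretely valued. Write $L^\circ$ for its valuation ring, $\mathfrak m$ for the maximal ideal and $\kappa$ for the residue field. Put $R=L^\circ\langle T\rangle$. The ideal $\mathfrak mR$ consists of the series of Gauss norm less than $1$. It therefore lies in the Jacobson radical, and $R/\mathfrak mR=\kappa[s,t^{\pm1}]$.

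Call an $R$-module a **lattice** if it is finitely generated over $R$ and torsion-free, hence flat, over $L^\circ$. The next lemma is textbook material (cf. [Bo, §2.3]). We include a proof for completeness.

**Lemma 2.** *The kernel $N$ of a surjection from $R^r$ onto a lattice is a lattice.*

*Proof.* Only finite generation is at issue. Since $R$ is a quotient of $L^\circ\langle s,t,t'\rangle$, we may assume $m=0$.

Choose $g_1,\dots,g_p\in N$ whose reductions form a Gröbner basis of the image of $N$ in $\kappa[s]^r$. Let $Q\subset R^r$ consist of the series in which no monomial is divisible by a leading monomial of this basis. Since coefficients tend to zero, some nonzero $\lambda\in\mathfrak m$ divides all non-unit coefficients of all the $g_i$.

Modulo $\lambda$, the $g_i$ are polynomial vectors with those same leading monomials and with unit leading coefficients. Division with remainder gives $R^r=\sum Rg_i+Q+\lambda R^r$. Iterating and using completeness gives $R^r=\sum Rg_i+Q$.

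A nonzero element of $N\cap Q$ could be rescaled to have norm $1$, and it would remain in $N\cap Q$ because $R^r/N$ is torsion-free. Its reduction would contradict the Gröbner property. So $N\cap Q=0$ and $N=\sum Rg_i$. ∎

**Lemma 3.** *Every finitely generated projective $L\langle T\rangle$-module $P$ is stably free.*

*Proof.* Let $M$ be the $R$-span of a finite generating set of $P$. It is a lattice with $M[1/\varpi]=P$. Lemma 2 gives an exact sequence
$$0\to M'\to F_{n+m}\to\dots\to F_0\to M\to0$$
with the $F_i$ finite free and $M'$ a lattice. All terms are flat over $L^\circ$, so the sequence stays exact modulo $\mathfrak m$.

By Hilbert's syzygy theorem, $M'/\mathfrak mM'$ is projective over $\kappa[s,t^{\pm1}]$. It is stably free, since $K_0(\kappa[s,t^{\pm1}])=\mathbf Z$. After adding a finite free summand to $M'$ and $F_{n+m}$, we may assume it is free.

Lift a basis to a map $R^r\to M'$, which is surjective by Nakayama's lemma. Its kernel $N$ is finitely generated by Lemma 2, and $N/\mathfrak mN=0$ because $M'$ is flat over $L^\circ$. Hence $N=0$ and $M'$ is free. Inverting $\varpi$ gives a finite free resolution of the projective module $P$, so $P$ is stably free. ∎

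Reduction to the residue field is a classical method here. For Tate algebras, Lütkebohmert and Kedlaya even proved freeness. The next proof adapts the familiar density argument for $K_0$ of Banach algebras.

**Proposition 4.** *Let $x\in S$, and let $U$ run through its affinoid neighbourhoods. For all $n,m\ge0$,*
$$\operatorname*{colim}_{U\ni x}K_j^{\rm cont}(\mathcal O(U)\langle T\rangle)=\begin{cases}\mathbf Z\cdot[1]\cong\mathbf Z,&j=0,\\0,&j<0,\end{cases}$$
*where the colimit is taken in abelian groups.*

*Proof.* Let $L$ be the completed residue field of $x$. We first make an observation.

$(*)$ *Let $u$ be a square matrix over $\mathcal O(U)\langle T\rangle$ such that the entries of $u(x)$ have Gauss norm less than $|\varpi|$. Then $1-u$ becomes invertible after shrinking $U$ around $x$.*

Indeed, all but finitely many coefficients of the entries of $u$ are already bounded by $|\varpi|$ on $U$. By (S2), we can shrink $U$ so that the remaining ones are too. Then $\det(1-u)$ has absolute value $1$ at every maximal ideal of the affinoid algebra $\mathcal O(U)\langle T\rangle$, so it is a unit.

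*Degree zero.* By (K2) we may work with $K_0$. The class $[1]$ has infinite order, since the rings are commutative and nonzero. So it suffices to show that a finitely generated projective $\mathcal O(U)\langle T\rangle$-module $P$ becomes stably free after shrinking $U$.

By Lemma 3, after adding a free module we may assume that $P$ becomes free, of rank $r$ say, over $L\langle T\rangle$. Write $P=\operatorname{im}(e)$ for an idempotent matrix $e$. There are then matrices $a_0,b_0$ over $L\langle T\rangle$ with
$$a_0b_0=e(x),\qquad b_0a_0=1_r .$$

By (S2), after shrinking $U$ we can find matrices $a',b'$ over $\mathcal O(U)[s,t^{\pm1}]$ whose values at $x$ are as close as we wish to $a_0,b_0$. Put $a=ea'$ and $b=b'e$. Their values also approximate $a_0,b_0$, because $e(x)a_0=a_0$ and $b_0e(x)=b_0$.

For a close enough approximation, $(*)$ applies to $1_r-ba$ and to $e-ab$. After shrinking again, both $ba$ and $(1-e)+ab$ are invertible. The latter acts as the identity on $\ker e$ and as $ab$ on $P$. Hence $a\colon\mathcal O(U)\langle T\rangle^r\to P$ is both injective and surjective.

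*Negative degrees.* Denote the colimit by $G_j(n,m)$. For $j\le0$, (K2) gives exact sequences
$$G_j(n+1,m)^{\oplus2}\to G_j(n,m+1)\to G_{j-1}(n,m)\to0 .$$
For $j=0$ the first map hits the generator $[1]$, so $G_{-1}(n,m)=0$ for all $n,m$. Descending induction on $j$ finishes the proof. ∎

## 4. From local to global

The following is a Brown–Gersten induction [BG], arranged to work without a noetherian hypothesis. The corresponding dimension bounds for sheaves are due to Scheiderer [Sch] and Clausen–Mathew [CM].

We use two facts about a cofiltered intersection of quasi-compact opens in a spectral space. It is again spectral, and any open set containing it contains a member of the family. Both follow from compactness of the constructible topology.

**Lemma 5.** *Let $S$ be any spectral space of Krull dimension at most $d$. Let $h_j$, for $j\in\mathbf Z$, be presheaves of abelian groups on its quasi-compact opens, with $h_j(\emptyset)=0$ and with exact sequences*
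$$h_{j+1}(U\cap V)\xrightarrow{\partial}h_j(U\cup V)\to h_j(U)\oplus h_j(V)$$
*natural in $(U,V)$. If all stalks of $h_j$ vanish for $j\le r$, then $h_j(S)=0$ for $j\le r-d$.*

*Proof.* We induct on $d$, starting with the empty space for $d=-1$. Let $d\ge 0$, $j\le r-d$ and $\alpha\in h_j(S)$. The class $\alpha$ vanishes on the members of a finite cover by quasi-compact opens. So it suffices to show that if $\alpha$ vanishes on $U$ and on $V$, then it vanishes on $U\cup V$.

Write $\alpha|_{U\cup V}=\partial\beta$. Let $V'$ run through the quasi-compact opens with $V\setminus U\subset V'\subset V$, and consider the spectral space
$$B=\bigcap_{V'}(U\cap V').$$
Every $b\in B$ specialises to a point of $V\setminus U$. Otherwise the open set $V\setminus\overline{\{b\}}$ would contain the quasi-compact set $V\setminus U$, and hence some $V'$, contradicting $b\in V'$. As $B\subset U$, every chain of specialisations in $B$ can therefore be prolonged in $S$. So $\dim B\le d-1$.

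For $W$ quasi-compact open in $B$, put $h^B_j(W)=\operatorname{colim}h_j(W')$, where $W'$ runs through the quasi-compact open neighbourhoods of $W$ in $S$. Each $W$ is the intersection of these neighbourhoods. Consequently the sets $W_1'\cap W_2'$ and $W_1'\cup W_2'$ are cofinal among the neighbourhoods of $W_1\cap W_2$ and $W_1\cup W_2$, respectively. Thus $h^B$ inherits the natural exact sequences, and its stalks are stalks of $h$.

By induction $h^B_{j+1}(B)=0$. So $\beta$ vanishes on a neighbourhood of $B$, and hence on some $U\cap V'$. Since $U\cup V'=U\cup V$, naturality gives
$$\alpha|_{U\cup V}=\partial(\beta|_{U\cap V'})=0.\qquad∎$$

By a **sheaf** on $S$ with values in a stable ∞-category we mean a sheaf on the quasi-compact opens for finite covers. Equivalently, it is a presheaf that sends $\emptyset$ to $0$ and Mayer–Vietoris squares to cartesian squares. Sheaves are preserved by sectionwise cofibres and by exact functors.

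**Corollary 6.** *Let $S$ be as in Lemma 5, and let $f\colon E\to E'$ be either*

- *(a) a map of sheaves of spectra that is 1-connected on all stalks, or*
- *(b) a map of $\mathrm{Pro}(\mathbf{Sp}^+)$-valued sheaves that is 1-connected on sections over each member of a basis of quasi-compact opens.*

*Then $\pi_jE(S)\to\pi_jE'(S)$ is an isomorphism for $j\le-d$.*

*Proof.* Let $C$ be the cofibre of $f$. It suffices to show that $\pi_jC(S)=0$ for $j\le1-d$. In case (a), apply Lemma 5 to $h_j=\pi_jC$ with $r=1$.

In case (b), let $J$ be an injective abelian group and consider the exact functor
$$\Phi_J\colon\mathrm{Pro}(\mathrm{Ab})\to\mathrm{Ab},\qquad\{M_\lambda\}\mapsto\operatorname{Hom}\bigl(\operatorname*{colim}_\lambda\operatorname{Hom}(M_\lambda,J),\ \mathbf Q/\mathbf Z\bigr).$$
Lemma 5 for $h_j=\Phi_J\pi_jC$ gives $\Phi_J(\pi_jC(S))=0$ for $j\le1-d$.

These functors jointly detect zero. Indeed, suppose they all kill $\{M_\lambda\}$. Given $\lambda$, embed $M_\lambda$ in an injective group $J$. The inner colimit is zero because its character group is, so this embedding vanishes on some $M_\mu$. Thus the transition map $M_\mu\to M_\lambda$ is zero. ∎

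## 5. Proof of the theorem

Let $S$ again be the adic space of $X$. By (K1) and (S1), the formulas
$$\mathcal K_n(U)=K^{\rm cont}(U\times\mathbf B^n),\qquad F_n(U)=\lim\mathcal K_n(U)$$
define sheaves on $S$. By Lemma 1, the counit $cF_n\to\mathcal K_n$ is 1-connected on affinoids. Corollary 6(b) gives
$$\pi_{-i}F_n(S)\xrightarrow{\ \cong\ }K^{\rm cont}_{-i}(X\times\mathbf B^n)\qquad(i\ge d).\tag{I}$$

Pulling back $[1]\in K_0(k)=\pi_0\lim K^{\rm cont}(k)$ defines a map $\mathbb S\to F_n$ from the constant presheaf on the sphere spectrum. Truncating sectionwise gives $H\mathbf Z=\tau_{\le0}\mathbb S\to\tau_{\le0}F_n$. Write $(-)^\#$ for sheafification, which preserves stalks. We obtain maps of sheaves of spectra
$$F_n\longrightarrow(\tau_{\le0}F_n)^\#\longleftarrow(H\mathbf Z)^\# .$$

The left map is 1-connected on stalks by construction. The right map is an equivalence on stalks, by Lemma 1 and Proposition 4 with $m=0$. The sheaf $(H\mathbf Z)^\#$ represents sheaf cohomology, that is, $\pi_{-i}(H\mathbf Z)^\#(U)=H^i(U;\mathbf Z)$. Applying Corollary 6(a) to both maps gives
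$$\pi_{-i}F_n(S)\cong H^i(S;\mathbf Z)=H^i(X;\mathbf Z)\qquad(i\ge d).\tag{II}$$

Together, (I) and (II) give the asserted isomorphisms. The pullback $\mathcal K_0\to\mathcal K_n$ commutes with the counit, with truncation and with the maps from $\mathbb S$. It therefore corresponds to the identity of $H^i(X;\mathbf Z)$.

Finally, Lemma 5 with $h_j=H^{-j}(-;\mathbf Z)$ and $r=-1$ shows that $H^i(X;\mathbf Z)=0$ for $i>d$. ∎

## References

The numbered citations to [Ke], [KST] and [Mo] follow [D]. The other pointers are from memory.

- [BG] K. Brown, S. Gersten, *Algebraic K-theory as generalized sheaf cohomology*, Lecture Notes in Math. 341 (1973).
- [Bo] S. Bosch, *Lectures on Formal and Rigid Geometry*, Lecture Notes in Math. 2105 (2014).
- [CM] D. Clausen, A. Mathew, *Hyperdescent and étale K-theory*, Invent. Math. 225 (2021).
- [D] C. Dahlhausen, *Continuous K-theory and cohomology of rigid spaces*, arXiv, October 2019.
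- [Hu] R. Huber, *Étale Cohomology of Rigid Analytic Varieties and Adic Spaces*, Vieweg (1996).
- [Ke] M. Kerz, *On negative algebraic K-groups*, Proc. ICM 2018.
- [KM] S. Kelly, M. Morrow, *K-theory of valuation rings*, Compos. Math. 157 (2021).
- [KST] M. Kerz, S. Saito, G. Tamme, *K-theory of non-archimedean rings. I*, Doc. Math. 24 (2019).
- [Mo] M. Morrow, *A historical overview of pro cdh descent in algebraic K-theory and its relation to rigid analytic varieties*, arXiv:1612.00418.
- [PS] M. van der Put, P. Schneider, *Points and topologies in rigid geometry*, Math. Ann. 302 (1995).
- [Sch] C. Scheiderer, *Quasi-augmented simplicial spaces, with an application to cohomological dimension*, J. Pure Appl. Algebra 81 (1992).
- [W] C. Weibel, *The K-book*, Grad. Stud. Math. 145 (2013).
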